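# Non-real spectra of quantum group invariant spin chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** An open spin chain invariant under a quantum group with $q=e^{i\gamma}$ is PT-symmetric but not Hermitian. The homogeneous $U_q(sl_2)$ chain of spin ½ is nevertheless known to have a real spectrum. It is shown that this property is lost in higher rank. For every $q\ne\pm1$ on the unit circle, the integrable $U_q(gl(r|s))$-invariant chain has a real spectrum at all lengths if and only if $r+s\le2$. Otherwise a long chain of length $N$ has exponentially many eigenvalues with imaginary part of order $N$, and reality breaks down at values of $\gamma$ of exact order $1/N$. As a consequence, the homogeneous orthogonal and symplectic chains of rank at least three with a real spectrum are classified. For the spin ½ chain with positive inhomogeneous couplings a sharp reality threshold is found, which disproves a conjecture of Bytsko.

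## Introduction

An operator $H$ in a finite dimensional Hilbert space is *quasi-Hermitian* if $\eta H=H^*\eta$ for some positive definite *metric operator* $\eta$. Equivalently, $H$ is diagonalizable and has a real spectrum. Open spin chains invariant under $U_q(\mathfrak g)$ with $q=e^{i\gamma}$ are standard many-body candidates for this property. Their PT symmetry forces non-real eigenvalues to come in conjugate pairs, but does not say whether such pairs occur.

The question goes back to the XXZ chain with imaginary boundary fields [ABBBQ, PS]. Korff and Weston [KW] constructed a metric for this chain when $|\gamma|<\pi/N$, where $N$ is the length. Bytsko [By] constructed a metric independent of the couplings for all $U_q(sl_2)$-invariant nearest-neighbour chains, again in a range of $\gamma$ that shrinks with $N$. He conjectured that chains of projectors with positive couplings have a real spectrum in a range independent of $N$. Morin-Duchesne, Rasmussen, Ruelle and Saint-Aubin [MRRS] then proved that the homogeneous spin ½ chain has a real spectrum for all $N$ and all $\gamma$.

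The higher rank counterparts of this chain are the open Perk–Schultz chains [PSc], whose Bethe equations were derived in [dVG, FK]. To our knowledge, the reality problem for them has remained open. Non-real energies have been seen in related models. Takács and Watts [TW] traced them, in imaginary coupled Toda theories, to transfer matrices whose eigenvalues are not phases. Saleur and Wehefritz-Kaufmann [SW] studied Bethe roots of the $su(3)$ model that are not invariant under conjugation. Gorbenko and Zhabin [GZ] found non-real eigenvalues numerically in a non-integrable quantum group invariant chain.

In the present paper we settle the problem for all open Perk–Schultz chains. The theorem of [MRRS] fails as soon as there are three states per site, for every $q\neq\pm1$, and the imaginary parts are extensive (Theorem 1). The range in which a metric exists for algebraic reasons is optimal up to a constant factor (Theorem 2). In rank one, reality is destroyed by positive inhomogeneous couplings (Theorem 3).

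The mechanism behind Theorems 1 and 2 is a lattice relative of that in [TW]. Two steps are needed to make it a proof. One is to construct exact solutions of the Bethe equations with non-real energy at a positive density of roots. The other is to show that these solutions belong to the spectrum, since a Bethe vector can vanish even when its roots are distinct (see the discussion in [AS]).

Section 1 introduces the model and gives a criterion for Bethe roots to produce an eigenvalue. Section 2 contains the results on spectra. The longer proofs are collected in the Appendix.

## 1 Bethe roots and eigenvalues

### 1.1 Preliminaries

Throughout, $q=e^{i\gamma}\ne\pm1$, $\beta=q+q^{-1}$ and $[j]=\sin j\gamma/\sin\gamma$. Let $V$ have a basis of *colours* $|1\rangle,\dots,|r+s\rangle$, of which the first $r$ are called bosonic and the others fermionic. Define $U$ on $V\otimes V$ by
$$U|ab\rangle=q|ab\rangle-|ba\rangle,\qquad U|ba\rangle=q^{-1}|ba\rangle-|ab\rangle\qquad(a<b),\tag{1}$$
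with $U|aa\rangle=0$ for bosonic $a$ and $U|aa\rangle=\beta|aa\rangle$ for fermionic $a$. Let $U_n$ act on the sites $n,n+1$ of $V^{\otimes N}$. These operators generate a representation of the Hecke algebra; in particular, $U^2=\beta U$. The $U_q(gl(r|s))$-invariant chain has the Hamiltonian
$$H^{r|s}_N=\sum_{n=1}^{N-1}U_n .\tag{2}$$

Complex conjugation of (2) is the same as reflection of the chain, so the spectrum is closed under conjugation. The diagonal operator $(-1)^{\text{number of inversions}}$ changes the sign of all off-diagonal terms. Hence $H_N^{r|s}(\pi-\gamma)$ is similar to $-\overline{H_N^{r|s}(\gamma)}$. Reversing also the order of the colours, we see that $H_N^{r|s}$ is similar to $(N-1)\beta-H_N^{s|r}$. Finally, any subset of colours spans an invariant subspace.

We may therefore assume $0<\gamma\le\pi/2$. To find non-real eigenvalues for all $r+s\ge3$, it suffices to treat $(r|s)=(3|0)$ and $(2|1)$.

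We will use the functions
$$d(x,a)=x+x^{-1}-a-a^{-1},\qquad \lambda_l(x,a)=\frac{d(q^lx,a)}{d(q^{-l}x,a)},\qquad p(x,a)=\frac{qx-a}{x-qa}.$$
They satisfy
$$\lambda_l(x^{-1},a)=\lambda_l(x,a)^{-1},\quad \lambda_1(x,a)=p(x,a)p(x,a^{-1}),\quad p(a,x)=p(x^{-1},a^{-1})=p(x,a)^{-1}.\tag{3}$$

### 1.2 Bethe functions

Call $z\in(\mathbb C^*)^N$ *regular* if no two entries of the list $z_1,z_1^{-1},\dots,z_N,z_N^{-1}$ have ratio $1$ or $q^{\pm2}$. Let $\mathcal W_N$ be the group of permutations and inversions of the coordinates. Let $s_n$, $0<n<N$, be the adjacent transpositions, and let $s_0$ and $s_N$ invert the first and the last coordinate. Put
$$\check R_n(x)=1-\frac{x-1}{qx-q^{-1}}\,U_n,\qquad\text{so that}\quad \check R_n(x)\check R_n(x^{-1})=1 .$$

A *Bethe function of type $f$* over a regular point $z$ is a non-zero map $B:\mathcal W_Nz\to V^{\otimes N}$ such that, at every point $y$ of the orbit,
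$$B(s_ny)=\check R_n(y_n/y_{n+1})B(y),\qquad B(s_0y)=B(y),\qquad B(s_Ny)=f(y_N)B(y).\tag{4}$$
Here $f$ is a scalar function on the set $\{z_n^{\pm1}\}$. Since the $\check R_n$ in (4) are invertible, $B$ vanishes nowhere.

**Proposition 1.** *Let $V=\mathbb C|1\rangle\oplus W$, where colour 1 is bosonic and $W$ is spanned by the other colours. Let $t\in(\mathbb C^*)^M$ and $z\in(\mathbb C^*)^N$ be regular, with $N\ge2M$ and $z_n\ne q^{\pm1}t_j^{\pm1}$. Suppose that there is a $W^{\otimes M}$-valued Bethe function of type $f$ over $t$, and that*
$$f(t_j)\prod_{n=1}^N\lambda_1(t_j,z_n)=\prod_{i\ne j}\lambda_2(t_j,t_i),\qquad j=1,\dots,M.\tag{5}$$
*Then there is a $V^{\otimes N}$-valued Bethe function over $z$ of type $F(x)=\prod_j\lambda_1(x,t_j)$.*

*Remark 1.* Relations (4) are those underlying the boundary quantum Knizhnik–Zamolodchikov equations [Ch]. The vector used in the proof is a version of the usual nested weight function, cf. [TV]. The point of Proposition 1 is that the resulting function is non-zero. To prove this we regard the inhomogeneities as the roots of a polynomial, as in [MTV], and use that (5) is linear in this polynomial.

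### 1.3 Eigenvalues of the Hamiltonian

Set $\varsigma=1$ for $(3|0)$ and $\varsigma=0$ for $(2|1)$. The Bethe equations [dVG, FK] for $t_1,\dots,t_M$ and $v_1,\dots,v_{M'}$ read
$$\lambda_1(t_j,1)^N\prod_a\lambda_1(t_j,v_a)=\prod_{i\ne j}\lambda_2(t_j,t_i),\qquad \prod_j\lambda_1(v_a,t_j)=\prod_{b\ne a}\lambda_2(v_a,v_b)^\varsigma.\tag{6}$$
A solution is *admissible* if $t$ and $v$ are regular and $v_a\ne q^{\pm1}t_j^{\pm1}$. We associate with it the Laurent polynomial $Q(x)=\prod_jd(x,t_j)$ and the energy
$$E=\sum_j\frac{4\sin^2\gamma}{t_j+t_j^{-1}-\beta}=\sum_j(\beta-2\cos k_j),\qquad e^{ik_j}=p(t_j,1).\tag{7}$$
Note that $\lambda_1(t,1)=e^{2ik}$ and $\tan\frac k2=\frac{t+1}{t-1}\tan\frac\gamma2$.

**Proposition 2.** *Let $N>2M\ge4M'$. Consider finitely many isolated admissible solutions of (6) with pairwise distinct $Q$. Their energies, counted with multiplicity, are roots of the characteristic polynomial of $H_N^{3|0}$ or $H_N^{2|1}$, respectively.*

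## 2 Reality of spectra

### 2.1 Homogeneous chains

**Theorem 1.** *Let $0<\gamma<\pi$.*

*a) If $r+s\le2$, the spectrum of $H_N^{r|s}$ is real for all $N$.*

*b) If $r+s\ge3$, there are $c>0$ and $N_0$ with the following property. For every $N\ge N_0$, the Hamiltonian $H_N^{r|s}$ has at least $e^{cN}$ eigenvalues with $\operatorname{Im}E\ge cN$, counted with algebraic multiplicity. The constants $c$ and $N_0$ can be chosen locally uniformly in $\gamma$.*

Part a) is known. By [MRRS, Theorem 2], the sum of the generators of a Temperley–Lieb algebra with real loop weight has a real spectrum in every module. This covers $(2|0)$ and hence $(0|2)$. For $(1|1)$, the Jordan–Wigner transformation makes (2) a free fermion Hamiltonian. Its eigenvalues are sums of eigenvalues of the sector with one site of colour 2, and that sector is the same as for $(2|0)$. Part b) is proved in Appendix A.3.

Since $\|H_N^{r|s}\|\le 2N$, the order of the imaginary parts in b) is the largest possible.

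*Remark 2.* The construction uses both families of real roots, $t>1$ and $t<-1$, which are the two parities of [TS]. For non-real $v$, they contribute with opposite signs to $\log|\prod_j\lambda_1(v,t_j)|$. A suitable mixture of the two therefore admits non-real nested roots $v_a$. Each such root shifts each momentum $k_j$ off the real axis by an amount of order $1/N$. With $M$ and $M'$ proportional to $N$, the total effect is of order $N$. With only two colours there are no nested roots.

### 2.2 The range of $\gamma$

**Theorem 2.** *There is an absolute constant $C$ such that, for $r+s\ge3$ and $0<\gamma\le\pi/2$, the Hamiltonian $H_N^{r|s}$ is quasi-Hermitian if $N\gamma<\pi$ and has a non-real eigenvalue if $N\gamma\ge C$.*

The first assertion follows from Wenzl's orthogonal form [We]. For $N\gamma<\pi$, the Hecke algebra is semisimple, and each of its irreducible representations has a basis in which all $U_n$ are real symmetric. The resulting metric is universal in the sense of [By]: it serves for $\sum a_nU_n$ with arbitrary real $a_n$.

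The second assertion is proved in Appendix A.4. It shows that a metric adapted to the homogeneous Hamiltonian can enlarge the universal range by a bounded factor at most. In rank one, by contrast, the spectrum is real for all $\gamma$.

### 2.3 Other Lie algebras

Let $\mathfrak g$ be a simple Lie algebra and let $q=e^{i\gamma}$ not be a root of unity. Let $V$ be the irreducible $U_q(\mathfrak g)$-module of dominant integral highest weight $\Lambda$. Consider $H=\sum_nh_{n,n+1}$, where $h$ is any invariant operator on $V\otimes V$ with real eigenvalues. Integrability is not assumed.

**Corollary 1.** *Let the nodes $i,j$ of the Dynkin diagram be joined by a single edge, and let $\Lambda_i=1$, $\Lambda_j=0$. Let $b$ and $b'$ be the eigenvalues of $h$ on the components of highest weights $2\Lambda$ and $2\Lambda-\alpha_i$. If $b\ne b'$, then, for some $c>0$ and all large $N$, $H$ has at least $e^{cN}$ eigenvalues with $\operatorname{Im}E\ge cN$.*

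*Proof.* The weights in $\Lambda-\mathbb Z_{\ge0}\alpha_i-\mathbb Z_{\ge0}\alpha_j$ span the three-dimensional module $V_0$ of the subalgebra $U_{q_i}(sl_3)$ attached to $i,j$. The space $V_0\otimes V_0$ is a sum of full weight spaces of $V\otimes V$, so $h$ preserves it. The restriction commutes with $U_{q_i}(sl_3)$. It therefore equals $b+(b'-b)U/(q_i+q_i^{-1})$, where $U$ is given by (1) with parameter $q_i^{\pm1}$. Now apply Theorem 1 to $V_0^{\otimes N}$. ∎

**Corollary 2.** *Let $V$ be the vector representation of $so_m$, $m\ge6$, or of $sp_{2m}$, $m\ge3$. The spectrum of $H$ is real for all $N$ if and only if $h$ is a linear combination of the identity and the projector $P_0$ onto the trivial component.*

*Proof.* The module $V\otimes V$ has three components: the two in Corollary 1 and the trivial one. So the condition is necessary. The operators $(\dim_qV)P_0$ on successive bonds satisfy the Temperley–Lieb relations with a real loop weight. So the condition is sufficient by [MRRS]. ∎

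### 2.4 Positive inhomogeneous couplings

For $(r|s)=(2|0)$, the operator $U/\beta$ is the projector onto spin 0 in the product of two spins ½. Conjecture 3 of [By] asserts, in this case, that $\sum_na_nU_n$ has a real spectrum whenever all $a_n>0$.

**Theorem 3.** *Let $(r|s)=(2|0)$, $N\ge3$ and $0<\gamma<\pi/3$. The spectrum of $\sum_{n=1}^{N-1}a_nU_n$ is real for all positive $a_1,\dots,a_{N-1}$ if and only if $\gamma\le\pi/(N-2)$.*

Thus the conjecture fails for six sites when $\pi/4<\gamma<\pi/3$, and for longer chains at arbitrarily small $\gamma$. The proof is given in Appendix A.5.

## Conclusion

Quantum group symmetry, PT symmetry and integrability together do not make the spectrum of a spin chain real. Among the Perk–Schultz chains with $|q|=1$, $q\ne\pm1$, reality at all lengths holds only with at most two colours. Among the orthogonal and symplectic chains of Corollary 2, it holds only for the Temperley–Lieb interaction. For the spin ½ Temperley–Lieb chain, it is lost when arbitrary positive couplings are allowed.

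Several questions remain. We have not determined the best constant $C$ in Theorem 2, nor the proportion of non-real eigenvalues. Corollary 2 leaves out $so_5$ and $sp_4$, and Theorem 3 leaves out $\pi/3\le\gamma<\pi/2$. Our results concern the whole spectrum and make no claim about the levels near the antiferromagnetic ground state.

## A Appendix

### A.1 Proof of Proposition 1

Let $B$ be the given function over $t$, and let $Q(x)=\prod_jd(x,t_j)$, so that $F(x)=Q(qx)/Q(x/q)$. Put
$$g(x,a)=\frac{a}{x-qa},\qquad\kappa(a,b)=\frac{a-q^2b}{a-b}.$$
For $\tau\in\mathcal W_Mt$ define
$$A(\tau)=\prod_j\frac1{\tau_j-\tau_j^{-1}}\prod_{i<j}\kappa(\tau_i,\tau_j)\,\kappa(\tau_i^{-1},\tau_j)\;B(\tau).$$
Let $\Psi(z)\in V^{\otimes N}$ be the vector with $M$ sites in $W$ and all other sites of colour 1. Its component with the sites $x_1<\dots<x_M$ in $W$ is
$$\Psi_x(z)=\sum_{\tau\in\mathcal W_Mt}A(\tau)\prod_{j=1}^M\Big(g(z_{x_j},\tau_j)\prod_{n<x_j}p(z_n,\tau_j)\Big)\in W^{\otimes M}.\tag{8}$$
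We call these $M$ sites occupied.

*Step 1: exchange relation.* The first relation in (4) for $\Psi$ is equivalent to
$$U_n\Psi=D\Psi,\qquad D=\frac{qz_n-q^{-1}z_{n+1}}{z_n-z_{n+1}}\,(1-s_n).$$
Factors symmetric in $z_n,z_{n+1}$ commute with $D$ and will be dropped. If neither of the sites $n,n+1$ is occupied, both sides vanish.

If one site is occupied, it suffices to consider $a|w1\rangle+b|1w\rangle$ with $w\in W$, $a=g(z_n,u)$ and $b=p(z_n,u)g(z_{n+1},u)$. The operator $U$ maps this vector to $(q^{-1}a-b)(|w1\rangle-q|1w\rangle)$. Direct substitution gives $Da=q^{-1}a-b$. The sum $qa+b$ is symmetric because $p=q+(q^2-1)g$, so $Db=-q\,Da$. This is the required relation.

If $x_j=n$ and $x_{j+1}=n+1$, write $(u,u')=(\tau_j,\tau_{j+1})$ and combine the terms $\tau$ and $s_j\tau$. Since $\kappa(u^{-1},u')$ is symmetric in $u,u'$, their sum is a symmetric scalar factor times
$$Y=\Big[(qz_n-u')(z_{n+1}-qu)\,\kappa(u,u')+(qz_n-u)(z_{n+1}-qu')\,\kappa(u',u)\,\check R_j(u/u')\Big]B(\tau).$$
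On the eigenspace $U=0$ we have $\check R=1$, and the bracket is symmetric in $z_n,z_{n+1}$. So $DY=0$. On the eigenspace $U=\beta$ we have $\check R=(u-q^2u')/(u'-q^2u)$, and the bracket equals $(u-q^2u')(z_{n+1}-q^2z_n)$. So $DY=\beta Y$. Modulo $U^2=\beta U$, the identity $UY=DY$ amounts to two scalar identities that are rational in $q$. Hence it holds for $\beta=0$ as well.

*Step 2: left end.* We have $A(s_0\tau)=-A(\tau)$ and
$$p(x^{-1},u)=\frac{p(x,u)}{\lambda_1(x,u)},\qquad g(x,u)-g(x,u^{-1})=\frac{u-u^{-1}}{q\,d(x/q,u)}.\tag{9}$$
The last expression is also divided by $\lambda_1(x,u)$ when $x$ is inverted. If $x_1=1$, we combine the terms $\tau$ and $s_0\tau$. In all cases we obtain $\Psi(s_0z)=\Psi(z)/F(z_1)$.

*Step 3: right end.* The components with $x_M<N$ do not depend on $z_N$. For $x_M=N$, put $u=\tau_M$. From (3), (4) and $\kappa(a,u)\kappa(a^{-1},u)=q^2d(q^2u,a)/d(u,a)$ we get
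$$A(s_M\tau)=-f(u)\prod_{i<M}\lambda_2(u,\tau_i)^{-1}A(\tau),\qquad p(x,u^{-1})=p(x,u)\lambda_1(u,x).$$
Equation (5) holds for $t_j^{-1}$ as well as for $t_j$, since $f(u)f(u^{-1})=1$. It therefore says that $A(\tau)\prod_{n\le N}p(z_n,u)$ changes sign under $s_M$. Also
$$\frac{g(x,u)}{p(x,u)}-\frac{g(x,u^{-1})}{p(x,u^{-1})}=\frac{u-u^{-1}}{d(qx,u)}.$$
Hence the terms $\tau$ and $s_M\tau$ add up to a vector independent of $z_N$ times $p(z_N,u)/d(qz_N,u)$. The same computation applies at $s_Nz$, because (5) is $\mathcal W_N$-invariant. By (9), $p(x,u)/d(qx,u)$ is invariant under $x\to x^{-1}$. Thus $\Psi(s_Nz)=\Psi(z)$.

Now set $\Phi(z)=\Psi(z)\prod_nQ(z_n/q)$. This is a Laurent polynomial in $z$. Steps 1–3 show that it satisfies (4) with type $F$ on the orbit of every point $z$ that fulfils the hypotheses of the proposition.

*Step 4: a point where $\Phi\ne0$.* Take
$$z^0=(qt_1,\dots,qt_M,\ t_1/q,\dots,t_M/q,\ z^0_{2M+1},\dots,z^0_N),$$
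with the last coordinates generic, and consider the component $x=(1,\dots,M)$. For $i\le M$, the factor $Q(z_i/q)$ has a simple zero at $z_i=qt_i$. A term of (8) survives only if it has a pole there, that is, only if $t_i\in\{\tau_i,\dots,\tau_M\}$. This must hold for every $i$, which forces $\tau=t$. By regularity of $t$, the remaining factors $A(t)$, $p(qt_i,t_j)$ for $i<j$, and $Q(t_j/q^2)$ are all non-zero. So $\Phi(z^0)\ne0$.

*Step 5: deformation.* Let $\phi_z(x)=\prod_nd(x,z_n)$, a monic polynomial in $x+x^{-1}$. Equations (5) are linear in it:
$$f(t_j)\,\phi(qt_j)=\phi(t_j/q)\prod_{i\ne j}\lambda_2(t_j,t_i).$$
They hold for $\phi_{z^0}$ too, because both sides vanish. So they hold for $(1-\theta)\phi_z+\theta\phi_{z^0}$, which we write as $\phi_{z(\theta)}$ with $z(\theta)\to z$ as $\theta\to0$.

Choose a linear functional $\xi$ with $\xi(\Phi(z^0))\ne0$, and consider
$$\prod_{w\in\mathcal W_N}\big(X-\xi(\Phi(wz(\theta)))\big).$$
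Its coefficients are $\mathcal W_N$-invariant Laurent polynomials in $z(\theta)$, hence polynomials in $\theta$. At $\theta=1$ it is not a power of $X$. So, for all but finitely many $\theta$, the function $\Phi$ is not identically zero on the orbit of $z(\theta)$.

For small $\theta\neq0$, the point $z(\theta)$ fulfils the hypotheses of the proposition, and we have a Bethe function of type $F$ over it. Regard it as a function on $\mathcal W_N$, normalize it, and let $\theta\to0$ along a convergent subsequence. The limit is non-zero and satisfies (4). ∎

### A.2 Proof of Proposition 2

Let $z_n=e^{n\epsilon}$ with $\epsilon>0$ small, which is a regular point. Replace $\lambda_1(t_j,1)^N$ in (6) by $\prod_n\lambda_1(t_j,z_n)$. An isolated zero of a holomorphic map $\mathbb C^m\to\mathbb C^m$ persists under small perturbations. So each given solution is a limit, as $\epsilon\to0$, of admissible solutions $(t,v)$ of the perturbed equations.

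For the single colour 3 there is an explicit Bethe function over $v$. In the bosonic case it is $B=1$, of type $f=1$. In the fermionic case it is
$$B(v)=\prod_{a<b}d(q^{-2}v_b,v_a),\qquad\text{of type}\quad f(v_a)=\prod_{b\ne a}\lambda_2(v_a,v_b).$$
Apply Proposition 1 twice, adding colour 2 and then colour 1. The two instances of (5) are the two sets of perturbed Bethe equations. We obtain a Bethe function $B$ over $z$ of type $F(x)=Q(qx)/Q(x/q)$.

Using (4), move $z_n$ to the right end, invert it, move it to the left end, invert it again, and return it to its place. This gives $T_nB(z)=F(z_n)^{-1}B(z)$, where $T_n$ is a product of $\check R$-matrices depending only on $z$. In particular,
$$T_1=\check R_1(z_1z_2)\cdots\check R_{N-1}(z_1z_N)\,\check R_{N-1}(z_1/z_N)\cdots\check R_1(z_1/z_2)=1-\frac{2\epsilon H}{q-q^{-1}}+O(\epsilon^2),$$
where $H$ is the Hamiltonian. On the other hand, by (7),
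$$F(z_1)^{-1}=1-\frac{2\epsilon E}{q-q^{-1}}+O(\epsilon^2).$$

Suppose that two solutions, with polynomials $Q$ and $\tilde Q$, have the same values $F(z_n)$ for all $n$. Then $Q(qx)\tilde Q(x/q)-Q(x/q)\tilde Q(qx)$ has $2N>4M$ zeros $z_n^{\pm1}$ and vanishes identically. By regularity, $Q(qx)$ and $Q(x/q)$ have no common zero, so $Q=\tilde Q$.

Hence the vectors $B(z)$ of our solutions have distinct joint eigenvalues and are linearly independent. They are eigenvectors of $(q-q^{-1})(1-T_1)/2\epsilon$. As $\epsilon\to0$, this operator tends to $H$ and the corresponding eigenvalues tend to the energies. ∎

### A.3 Proof of Theorem 1 b)

Here and in A.4 we use the Earle–Hamilton theorem [EH]: a holomorphic map of an open polydisc into a compact subset of it has exactly one fixed point.

*Step 1: centres of the clusters of roots.* Take $t_+=3$, $t_-\in(-2,-1)$ and $v_0=2i$. Let $k_\pm\in(0,\pi)$ be the momenta of $t_\pm$. For real $a$ put
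$$\ell(a)=\log|p(v_0,a)|=\operatorname{artanh}\frac{4a\sin\gamma}{4+a^2}.$$
By (3), for real $t$,
$$\log|\lambda_1(v_0,t)|=\ell(t^{-1})+\ell(t),\qquad\log|\lambda_1(t,v_0)|=\ell(t^{-1})-\ell(t).\tag{10}$$
The first expression is positive at $t_+$ and negative at $t_-$. So there are $\alpha_\pm>0$ with $\alpha_++\alpha_-=1$ such that
$$P(v)=\sum_\pm\alpha_\pm\log\lambda_1(v,t_\pm)$$
is purely imaginary at $v_0$. Define
$$\Gamma=\sum_\pm\alpha_\pm\sin k_\pm\,\log|\lambda_1(t_\pm,v_0)|.$$
As $t_-\to-1$, the second term of $\Gamma$ tends to zero by (10), while $\alpha_+$ has a positive limit. The first term is negative because $\ell(1/3)<\ell(3)$. We fix $t_-$ so that $\Gamma<0$.

The derivative $P'$ is a non-zero rational function, and the zero set of the harmonic function $\operatorname{Re}P$ has no isolated points. Moving $v_0$ slightly within this set, we may assume that $P'(v_0)\ne0$ and still $\Gamma<0$. For nearby $\gamma$ we keep $t_\pm$ and $v_0$ and adjust $\alpha_\pm$ continuously. All estimates below are then locally uniform in $\gamma$.

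*Step 2: solutions.* Let $\delta>0$ be small, and then let $N$ be large. Put
$$M=\lfloor\delta^3N\rfloor,\qquad M'=\lfloor\delta^2M\rfloor,\qquad M_+=\lfloor\alpha_+M\rfloor,\qquad M_-=M-M_+.$$
As coordinates we use the momenta $k_j$ and $w_a=P(v_a)$. We let $M_\pm$ of the momenta range over the disc $|k-k_\pm|<\delta^2$, and all $w_a$ over the disc $|w-P(v_0)|<\delta$.

The moduli of $t_+$, $t_-$, $v_0$ are distinct and exceed 1, and $q^2\ne1$. So the functions $\lambda_1(t_j,v_a)$, $\lambda_1(v_a,t_j)$, $\lambda_2(t_j,t_i)$ and $\lambda_2(v_a,v_b)$ have holomorphic logarithms on these discs, bounded together with their derivatives uniformly in $\delta$. We fix one branch for each pair of discs, in agreement with the definition of $P$. Equations (6) follow from
$$k_j=\frac{\pi I_j}N+\frac1{2iN}\Big(\sum_{i\ne j}\log\lambda_2(t_j,t_i)-\sum_a\log\lambda_1(t_j,v_a)\Big),\tag{11}$$
$$w_a=\frac{2\pi iJ_a}M+\Big(P(v_a)-\frac1M\sum_j\log\lambda_1(v_a,t_j)\Big)+\frac\varsigma M\sum_{b\ne a}\log\lambda_2(v_a,v_b),\tag{12}$$
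with integers $I_j$, $J_a$. Choose distinct $I_j$ and distinct $J_a$ such that
$$|\pi I_j/N-k_\pm|\le\delta^2/2,\qquad|2\pi iJ_a/M-P(v_0)|\le\delta/2.$$
There are at least $2M$ available integers for each cluster of momenta, and at least $M'$ for the $J_a$.

The remaining terms are $O(\delta^3)$ in (11) and $O(\delta^2)$ in (12). So the right-hand sides map the polydisc into a compact subset, and there is exactly one solution. It is an isolated solution of (6), since nearby solutions have the same integers. If $t_i=t_j$, then (11) gives $I_i=I_j$. Similarly, $v_a=v_b$ gives $J_a=J_b$. Hence the roots are distinct. The other conditions of admissibility follow from the location of the discs.

*Step 3: the energy.* Let $\mu=\max_j|\operatorname{Im}k_j|$. Since $|\lambda_2(t,t')|=1$ for real $t,t'$, we have $\log|\lambda_2(t_j,t_i)|=O(\mu)$. The imaginary part of (11) gives
$$\operatorname{Im}k_j=\frac{M'}{2N}\big(\log|\lambda_1(t_\pm,v_0)|+O(\delta)\big)+O(\delta^3\mu).$$
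Thus $\mu=O(M'/N)$, and the last term can be absorbed in the preceding one. By (7),
$$\operatorname{Im}E=2\sum_j\sin(\operatorname{Re}k_j)\sinh(\operatorname{Im}k_j)=\frac{MM'}N\big(\Gamma+O(\delta)\big).$$
For a fixed small $\delta$ and all large $N$, this is at most $-cN$ with some $c>0$.

*Step 4: counting.* Fix the $J_a$. There are at least $\binom{2M_+}{M_+}\ge2^{M_+}$ choices of the set $\{I_j\}$. The polynomial $Q$ determines the set $\{t_j\}$, because $|t_j|>1$. This set determines $v$, as the unique fixed point of (12), and then determines $\{I_j\}$ by (11). So different choices give different $Q$.

Proposition 2 now yields at least $2^{M_+}$ eigenvalues with $\operatorname{Im}E\le-cN$. Their conjugates are eigenvalues too. Decreasing $c$ if necessary completes the proof. ∎

### A.4 Proof of Theorem 2

By the local uniformity in Theorem 1, it suffices to treat small $\gamma$. We assume that $\gamma$ is small and $K=\lfloor N\gamma/2\pi\rfloor$ is large. All implied constants are absolute. Put $L=\lfloor N/K\rfloor$ and $I=K-2$. Then $L\gamma$ is close to $2\pi$, and $N-2L=IL+O(I)$.

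*Step 1: the equations.* We take $M=L+1$ and $M'=1$, so that $\varsigma$ plays no role. The roots are $t_0=-e^x$ and $v=-e^y$, with $x,y$ near $\log3$, and $t_1,\dots,t_L$ with momenta $k_j=\pi-\chi_j$. Here $|\chi_j|<\delta_0$ for a small absolute constant $\delta_0$. We have $\log t_j=\gamma\,\omega(\chi_j)$, where $\omega$ is odd and $\omega(\chi)=\tan(\chi/2)+O(\gamma^2)$.

Write $\lambda_l=e^{2i\theta_l}$, where
$$\theta_l(t,a)=\arctan\frac{(t-t^{-1})\sin l\gamma}{(t+t^{-1})\cos l\gamma-a-a^{-1}}.$$
In particular, $k_0=\theta_1(-e^x,1)=\gamma\rho(x)$ with $\rho(x)=\tanh(x/2)+O(\gamma^2)$. For $i,j\ge1$ and $l=1,2$, expansion in $\gamma$ gives
$$\theta_l(-e^x,t_j)=l\gamma\rho(x)+O(\gamma^3),\qquad\theta_l(t_j,-e^x)=O(\gamma^2),\qquad\theta_2(t_j,t_i)=O(1).\tag{13}$$
These three functions are holomorphic in $x,\chi_i,\chi_j$ and real for real values of these variables. If $|x-y|\asymp\gamma^{1/2}$, we also have
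$$\theta_1(-e^x,-e^y)=\frac{\gamma}{x-y}+O(\gamma).\tag{14}$$
We will solve (6) in the form
$$Nk_0+\theta_1(t_0,v)-\sum_{j\ge1}\theta_2(t_0,t_j)=\pi I,\qquad\sum_{j\ge0}\theta_1(v,t_j)=\pi,\tag{15}$$
$$N\chi_j-\theta_1(t_j,v)+\sum_{i\ge0,\ i\ne j}\theta_2(t_j,t_i)=\pi j,\qquad1\le j\le L.\tag{16}$$

*Step 2: a solution.* Let $x_*$ be the real root of $L\rho(x_*)=\pi/\gamma$ near $\log 3$, and let $\sigma=(L\rho'(x_*))^{-1/2}\asymp\gamma^{1/2}$. Put $x=x_*+\sigma X$ and $y=x_*+\sigma Y$, and work in the polydisc
$$|X|<1/10,\qquad|Y-i|<1/5,\qquad|\chi_j|<\delta_0 .$$
By (13) and (14), equations (15) become
$$L\rho(x)+\frac1{I(x-y)}=\frac\pi\gamma+O(1),\qquad L\rho(y)+\frac1{y-x}=\frac\pi\gamma+O(1).$$
After multiplication by $\sigma$, the whole system takes the form
$$X=\frac1{I(Y-X)}+O(\sigma),\qquad Y=i\sqrt{1-XY+O(\sigma)},\qquad\chi_j=O(1/K),$$
with holomorphic right-hand sides. They map the polydisc into a compact subset. So there is a unique solution, and it is isolated.

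Equations (16) can be written as $Z(\chi_j)=\pi j$, where
$$Z(\chi)=N\chi-\theta_1(t,v)+\sum_{i\ge0}\theta_2(t,t_i)-\theta_2(t,t),\qquad t=e^{\gamma\omega(\chi)}.$$
The function $Z$ is odd, so the $2L$ numbers $\pm\chi_j$ are distinct. Moreover, $\log t_j=O(\gamma/K)$ for $j\ge1$, the roots $t_0$ and $v$ are near $-3$, and $|x-y|\gg\gamma$. Hence the solution is admissible.

*Step 3: the energy.* Let $\mu=\max_{j\ge1}|\operatorname{Im}\chi_j|$ and $\nu=|\operatorname{Im}x|$. Both $\operatorname{Im}x$ and $\operatorname{Im}y$ are $O(\sigma)$. By (13), the imaginary part of (16) gives $N\mu=O(\gamma^2\sigma+L\mu)$. Since $N\ge KL$, it follows that $\mu=O(\gamma^2\sigma/N)$.

The imaginary part of the first equation in (15) gives
$$N\gamma\operatorname{Im}\rho(x)=-\operatorname{Im}\theta_1(t_0,v)+O\big(L\gamma(\nu+\mu)\big).$$
Here $|\operatorname{Im}\rho(x)|\asymp\nu$, and $|\operatorname{Im}\theta_1(t_0,v)|\asymp\gamma/\sigma$ by (14). Hence $\nu\asymp1/(N\sigma)$.

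As $\operatorname{Re}k_0\asymp\gamma$, the contribution of $t_0$ to $\operatorname{Im}E$ has modulus $\asymp\gamma^2/(N\sigma)$. For $j\ge1$ we have $\sin\operatorname{Re}k_j=O(1/K)$. Since $L\sigma^2\asymp1$, the total contribution of these roots is
$$O\Big(\frac{L\mu}K\Big)=O\Big(\frac{\gamma^2}{KN\sigma}\Big).$$
For large $K$ it cannot cancel that of $t_0$. Thus $E$ is not real, and it is an eigenvalue by Proposition 2. ∎

### A.5 Proof of Theorem 3

*Sufficiency.* The $U_n$ satisfy the Temperley–Lieb relations. We use the following standard facts, see [RS]. Every irreducible module is a quotient of a standard module $\mathsf V_{N,m}$. The latter carries a Hermitian form for which
$$\langle u,U_nu\rangle=\langle c_nu,c_nu\rangle .$$
Here $c_n:\mathsf V_{N,m}\to\mathsf V_{N-2,m}$ joins the sites $n,n+1$, and $U_n$ factors through $c_n$. The Gram determinant of $\mathsf V_{N-2,m}$ is a product of integer powers of $[j]$ with $j\le N-2$, and the form is positive definite at $\gamma=0$. It is therefore positive definite for $\gamma<\pi/(N-2)$.

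Let $H=\sum a_nU_n$ and suppose that $Hu=Eu$ with $u\ne0$ and $E$ non-real. The number
$$E\langle u,u\rangle=\sum_na_n\langle c_nu,c_nu\rangle$$
is real, so it is zero. Then all $c_nu=0$ and $Hu=0$, a contradiction. The case $\gamma=\pi/(N-2)$ follows by continuity.

*Necessity.* We have $1<\beta<2$ and $U=\zeta\zeta^{T}$, where $\zeta=q^{1/2}|12\rangle-q^{-1/2}|21\rangle$. For $w\in\mathbb C^2$,
$$\zeta^T\zeta=\beta,\qquad(1\otimes\zeta^T)(\zeta\otimes w)=(\zeta^T\otimes1)(w\otimes\zeta)=-w.$$
On three sites, $U_1+U_2$ is diagonalizable with the eigenvalues $0$ and $\beta\pm1$. The eigenspace of $\beta-1$ is the image of $\iota w=\zeta\otimes w+w\otimes\zeta$. The identities above give
$$\iota^T\iota=2\beta-2,\qquad(1\otimes1\otimes\zeta^T)(\iota\otimes1)=U-1,$$
and the spectral projector is $\iota\iota^T/(2\beta-2)$.

By first order perturbation theory, $U_1+U_2+\epsilon\sum_{n\ge3}a_nU_n$ has the eigenvalues $\beta-1+\epsilon E'+o(\epsilon)$. Here $E'$ runs over the spectrum of the following Hamiltonian on $N-2$ sites:
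$$\frac{a_3}{2\beta-2}(U_1-1)^2+\sum_{n\ge4}a_nU_{n-2}=\frac{a_3}{2\beta-2}+\frac{a_3(\beta-2)}{2\beta-2}\,U_1+\sum_{n\ge4}a_nU_{n-2}.$$
Its first coupling is an arbitrary negative number, and the others are arbitrary positive numbers. It remains to find such couplings with a non-real eigenvalue. This is an open condition, so we may also allow zero couplings.

Let $m=\lfloor\pi/\gamma\rfloor\ge3$. The assumption $\gamma>\pi/(N-2)$ gives $m+1\le N-2$. Take the couplings $-1,R,\dots,R,1$ on the first $m$ bonds and zero on the others. Consider the $m$ vectors with $\zeta$ on one of these bonds and colour 1 elsewhere. Up to the additive constant, the Hamiltonian acts on their span as $\operatorname{diag}(-1,R,\dots,R,1)\,G$. Here $G$ is the tridiagonal matrix with $\beta$ on the diagonal and $-1$ next to it.

We have $\det G=[m+1]<0$, while the middle block of $G$ of size $m-2$ has determinant $[m-1]>0$. The Schur complement $G'$ of this block is a real $2\times2$ matrix with $\det G'<0$. Its diagonal entries are equal by reflection symmetry. As $R\to\infty$, two eigenvalues tend to those of $\operatorname{diag}(-1,1)\,G'$. This matrix has zero trace and a positive determinant, so its eigenvalues are not real. ∎
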